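\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eqp}{\stackrel{\log}{=}}
\newcommand{\gep}{\stackrel{\log}{\ge}}
\newcommand{\lep}{\stackrel{\log}{\le}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Der}{Der}

\title{The Exact Extension Profile of a Point and a Line\\
over Finite Fields of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(x,y)$ be a typical incident pair of a point and a line in the plane over $\F_q$, and let $n=\log q$.
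Romashchenko proved that, for prime $q$, a string $z$ that halves the Kolmogorov complexities of $x$ and $y$
reduces the complexity of the pair from $3n$ to at most $22n/15$.
For all fields of size $q=p^j$ with $j$ fixed, we determine up to $O(\log n)$ all possible values of
$C(x|z)$, $C(y|z)$, $C(x,y|z)$.
In particular, the optimal constant in place of $22/15$ is $\frac43+\frac1{3d}$, where $d$ is the least prime divisor
of $j$ congruent to $2$ modulo $3$, and it is $\frac43$ if there is no such divisor.
For $j=1$ the upper bound also follows from Lewko's recent Szemer\'edi--Trotter theorem.
Our main tool is an incidence theorem for $\F_{p^j}$ that accounts for all subfields and is sharp
up to logarithmic factors.
As an application, we find the optimal trade-off between communication and key length in secret key agreement
on these inputs.
\end{abstract}

\section{Introduction}

Revealing a string $z$ lowers the Kolmogorov complexities of other strings. A.~Shen asked whether this can always
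be done proportionally, see \cite{27open}: given $x_1,\dots,x_k$ and $\lambda\in(0,1)$, is there a $z$ with
$C(x_i|z)\approx\lambda C(x_i)$ for every $i$? Romashchenko \cite{rom} gave an explicit counterexample with $k=3$
and $\lambda=1/2$. It consists of a point $x$ in a finite plane, a line $y$ through this point, and the pair
$\langle x,y\rangle$.

This is an instance of an older problem. The \emph{extension profile} of a pair $(x,y)$ is the set of triples
\[
(\alpha,\beta,\gamma)=\big(C(y|x,z),\ C(x|y,z),\ I(x:y|z)\big),
\]
where $z$ runs over all strings. Up to logarithmic terms, such a triple carries the same information as the values
\[
C(x|z)\approx\beta+\gamma,\qquad C(y|z)\approx\alpha+\gamma,\qquad C(x,y|z)\approx\alpha+\beta+\gamma .
\]
The study of this set for a point and a line was started by Muchnik \cite{muchnik} and continued in \cite{cmrsv}.
(Its analogue for Shannon entropy is always convex and is studied by spectral methods in \cite{mr}.)
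We describe the set completely for all finite fields of bounded degree over the prime subfield.

\subsection{Earlier bounds}

Let $q=p^j$ with $p$ prime, and let $n=\log q$. An incident pair $(x,y)$ in the projective plane over $\F_q$ is
\emph{typical} if $C(x,y)\ge 3n-O(\log n)$. Then $C(x)\approx C(y)\approx2n$.
Suppose that $C(x|z)\approx C(y|z)\approx n$. Proportional scaling would require $C(x,y|z)\approx 3n/2$.
This value is attained when $j$ is even \cite{cmrsv}.
The main theorem of \cite{rom} says that for $j=1$ we have $C(x,y|z)\le 22n/15+O(\log n)$.
It rests on the incidence bound of Stevens and de Zeeuw \cite{sdz}, a descendant of the theorem of Bourgain, Katz,
and Tao \cite{bkt}.

Lewko \cite{lewko} has since proved that in characteristic $p$ the number of incidences between a set of points $P$
and a set of lines $L$ is
\begin{equation}\label{eq:lewko}
O\big((|P||L|)^{2/3}+|P|+|L|+|P||L|/p\big).
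\end{equation}
Miao and Xie \cite{mx} obtained a similar estimate independently. Substituting \eqref{eq:lewko} into the argument of
\cite{rom} replaces $22/15$ by the optimal constant $4/3$, and we claim no credit for that improvement.
For $j\ge2$ and $|P|=|L|=q$, however, the last term of \eqref{eq:lewko} is at least the trivial bound $q^{3/2}$.
The estimates that we know for sets of this size in non-prime fields save only a small power, under a hypothesis
that excludes subfields. For example, Jones \cite{jones} obtains the exponent $3/2-1/12838$.

\subsection{The main result}

For $\alpha,\beta>0$ define
\begin{equation}\label{eq:phi}
\Phi(\alpha,\beta)=\min\left\{\alpha+\beta,\ \ \min_{r\mid j}\ \frac nr
\left(\Big\lceil\frac{r\alpha}{n}\Big\rceil+\Big\lceil\frac{r\beta}{n}\Big\rceil-1\right)\right\},
\end{equation}
and let $\Phi(\alpha,\beta)=0$ if $\min\{\alpha,\beta\}\le0$.
The divisor $r$ corresponds to the subfield of size $2^{n/r}$.
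The function $\Phi$ is non-decreasing in each argument, and $\max\{\alpha,\beta\}\le\Phi(\alpha,\beta)\le n$ for
$\alpha,\beta\in(0,n]$. For a prime field it equals $\min\{\alpha+\beta,n\}$ in this range.

\begin{theorem}\label{th:main}
Fix $j\ge1$. For every prime $p$ and every typical incidence $(x,y)$ over $\F_{p^j}$, the extension profile of
$(x,y)$ is within Hausdorff distance $O(\log n)$ of the set
\[
\mathcal P=\big\{(\alpha,\beta,\gamma)\ :\ 0\le\alpha,\beta\le n,\quad
\Phi(\alpha,\beta)\le\gamma\le 2n-\max\{\alpha,\beta\}\big\}.
\]
\end{theorem}

One section of this set gives the optimal form of the main theorem of \cite{rom}.

\begin{corollary}\label{cor:halving}
Let $d$ be the least prime divisor of $j$ with $d\equiv2\pmod 3$. If there is none, let $1/d=0$.
For a typical incidence $(x,y)$ and all $\epsilon\ge0$, the conditions $C(x|z),C(y|z)\le(1+\epsilon)n+O(\log n)$ imply
\[
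C(x,y|z)\le\Big(\frac43+\frac1{3d}+2\epsilon\Big)n+O(\log n).
\]
For $\epsilon=0$ the bound is attained, up to $O(\log n)$, by a string that halves $C(x)$ and $C(y)$.
\end{corollary}

Thus the constant is $4/3$ for $j=1,3,7,9$, it is $7/5$ for $j=5$ and $15/11$ for $j=11$, and it is $3/2$ exactly
when $j$ is even. We can also answer Shen's question for these triples for every factor $\lambda$.

\begin{corollary}\label{cor:lambda}
Fix $j$ and $\lambda\in(0,1)$, and let $p$ be large. The complexities of $x$, $y$, and $\langle x,y\rangle$ can be
multiplied by $\lambda$, up to $O(\log n)$, by conditioning on one string if and only if $1/\lambda$ is an integer
dividing $j$. For all other $\lambda$ the error is $\Omega(n)$.
\end{corollary}

\subsection{Application: the optimal trade-off for secret key agreement}

Suppose that Alice holds $x$, Bob holds $y$, and they may publicly send $\mu_A$ and $\mu_B$ bits respectively.
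We show that the longest secret key on which they can agree has length
\[
n-\Phi(n-\mu_A,\,n-\mu_B),
\]
up to logarithmic changes of the parameters, even if they use private random bits.
For $\mu_A=\mu_B=n/2$, the paper \cite{rom} gives a key of length $n/2$ when $j$ is even, and an upper bound of
$3n/7$ when $j=1$. Our formula shows that the true length is $O(\log n)$ for every odd $j$.

\subsection{Techniques}

Most of the work goes into an incidence bound, Theorem~\ref{th:incidence}. We borrow two ideas from Lewko
\cite{lewko}. We interpolate the lines by a polynomial in which the slope is a separate variable, and we use the
fact that differentiation along a line raises the degree in the slope by at most one. His argument needs degrees
below $p$, which is the source of the last term in \eqref{eq:lewko}.

We keep the degrees below $p$ by treating the $j$ conjugates of each coordinate as independent variables.
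The price is that the configuration may satisfy algebraic relations of large degree in these variables.
We handle these relations by passing to an ultraproduct, in the spirit of \cite{bb}, and studying the derivations
that preserve them. Commutators of these derivations produce the product of two linear subspaces of the field.
The linear Kneser theorem \cite{hlx} bounds the dimension of this product, and this is how the subfields enter.
The inner minimum in \eqref{eq:phi} is the function known to describe the smallest products of subspaces \cite{ekl}.

\subsection{Organization}

Section~\ref{sec:dense} constructs dense configurations, and Section~\ref{sec:incidence} proves that there are no
denser ones. Section~\ref{sec:typical} translates both facts into Theorem~\ref{th:main} and its corollaries.
Section~\ref{sec:ska} deals with secret keys.

\subsection{Notation}

\begin{itemize}
\item Logarithms are binary. We write $A\lep B$ for $A\le B+O(\log n)$, and use $\gep$ and $\eqp$ likewise.
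Constants may depend on $j$ and on the constants in the hypotheses, but not on $p$ or $z$.
\item $C$ is Kolmogorov complexity and $I(x:y|z)=C(x|z)+C(y|z)-C(x,y|z)$; see \cite{suv} for their basic properties.
A description of the field is included in every condition. It can be dropped if it has complexity $O(\log n)$,
e.g., if $p$ is the least prime above a power of two.
\item A point is a pair $(u,v)\in\F_q^2$, a line is a pair $(s,t)\in\F_q^2$, and they are incident if $v=su+t$.
There are $q^3$ such incidences. The projective plane has only $O(q^2)$ others, so they are not typical for
large $q$ and we ignore them.
\end{itemize}

\section{Dense subgraphs of the incidence graph}\label{sec:dense}

Our examples interpolate between the usual integer grids and the subplanes used in \cite{cmrsv}.
A \emph{slab} is a set
\[
W=W_0+\{0,1,\dots,R-1\}\cdot w\subseteq\F_q ,
\]
where $W_0$ is an $\F_p$-subspace, $w\notin W_0$, and $1\le R\le p$. Every $\F_p$-subspace is a slab.
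A slab satisfies $|W+W|\le2|W|$, and a slab other than $\F_q$ is properly contained in a slab at most twice as large.

\begin{lemma}\label{l:slabs}
For $0\le\alpha,\beta\le n$ there are slabs $A,B,W$ such that
\[
|A|\ge2^\beta,\qquad |B|\ge2^\alpha,\qquad A\cdot B\subseteq W,\qquad |W|\le4\cdot2^{\Phi(\alpha,\beta)}.
\]
\end{lemma}

\begin{proof}
If $\beta=0$, take $A=W=\{0\}$ and $B=\F_q$. The case $\alpha=0$ is symmetric.
Otherwise, let $\F_q=\F_p(\omega)$. If the minimum in \eqref{eq:phi} is attained at a divisor $r$, let
$i=\lceil r\beta/n\rceil$ and $i'=\lceil r\alpha/n\rceil$. Take for $A,B,W$ the spans, over the subfield of size
$2^{n/r}$, of the first $i$, $i'$, and $i+i'-1$ of the elements $1,\omega,\omega^2,\dots$.

In the remaining case $\Phi(\alpha,\beta)=\alpha+\beta<n$. Let
$W(i,R)=\F_p+\dots+\F_p\omega^{i-1}+\{0,\dots,R-1\}\omega^i$.
Write $2^\beta=p^i\varrho$ and $2^\alpha=p^{i'}\varrho'$ with $1\le\varrho,\varrho'<p$, so that $i+i'<j$. Take
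$A=W(i,\lceil\varrho\rceil)$, $B=W(i',\lceil\varrho'\rceil)$, and
$W=W(i+i',\min\{p,\lceil\varrho\rceil\lceil\varrho'\rceil\})$.
\end{proof}

\begin{proposition}\label{p:examples}
For every $(\alpha,\beta,\gamma)\in\mathcal P$ there is a set $H$ of $\Omega(2^{\alpha+\beta+\gamma})$ incidences
that involves $O(2^{\beta+\gamma})$ points and $O(2^{\alpha+\gamma})$ lines, with $O(2^\alpha)$ incidences at each
point and $O(2^\beta)$ on each line.
\end{proposition}

\begin{proof}
Let $\gamma\le n$. Take the slabs of Lemma~\ref{l:slabs}, enlarge $W$ to a slab of size $\Theta(2^\gamma)$, and
shrink $A$ and $B$ to subsets of sizes $\lceil2^\beta\rceil$ and $\lceil2^\alpha\rceil$. Let $H$ consist of the
incidences with $u\in A$, $s\in B$, $t\in W$. Its points lie in $A\times(W+W)$, and all the bounds follow.

Let $\gamma>n$. Choose random sets of $\lceil2^{\beta+\gamma}\rceil$ points and $\lceil2^{\alpha+\gamma}\rceil$
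lines, and keep each incidence between them independently with probability $2^{n-\gamma}$. On average at least
$2^{\alpha+\beta+\gamma}$ incidences are kept. Given that an incidence is kept, the expected numbers of other kept
incidences at its point and on its line are at most $2\cdot2^\alpha$ and $2\cdot2^\beta$. Delete it if the first
number exceeds $8\cdot2^\alpha$ or the second exceeds $8\cdot2^\beta$. By Markov's inequality it survives with
probability at least $1/2$.
\end{proof}

\section{A sharp incidence bound for fields of bounded degree}\label{sec:incidence}

Throughout this section $\ell=\lceil\log p\rceil$.

\begin{theorem}\label{th:incidence}
For every $j$ the following holds for all sufficiently large primes $p$. Let $H$ be a nonempty set of incidences
between a set of points $P$ and a set of lines $L$ over $\F_{p^j}$, and let $\alpha,\beta>0$. If
\[
|H|\ge4\ell^3\,2^\alpha|P|\quad\text{and}\quad|H|\ge4\ell^3\,2^\beta|L|,
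\]
then $|L|\ge(4\ell)^{-2j}\,2^{\alpha+\Phi(\alpha,\beta)}$.
\end{theorem}

\begin{remark}
Let $q_0$ be the size of the largest proper subfield, with $q_0=1$ for $j=1$. Since
$\Phi(\alpha,\beta)\ge\min\{n,\alpha+\beta-\log q_0\}$, the theorem implies a bound of the familiar shape
\[
|H|\le(\log q)^{O(j)}\big(q_0^{1/3}(|P||L|)^{2/3}+|P|+|L|+|P||L|/q\big).
\]
\end{remark}

We use two published results, in addition to standard field theory.

\begin{proposition}[Hochster and Huneke {\cite[Theorem~1.1]{hh}}]\label{p:hh}
Let $J$ be a radical ideal in a polynomial ring over a field, and let all its minimal primes have height at most
$h$. Then the symbolic power $J^{(2h)}$ is contained in $J^2$.
\end{proposition}

\begin{proposition}[Hou, Leung, and Xiang \cite{hlx}]\label{p:kneser}
Let $F/F_0$ be a finite separable field extension, let $A,B\subseteq F$ be nonzero $F_0$-subspaces, and let $W$ be
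the span of $A\cdot B$. Then $\dim W\ge\dim A+\dim B-\dim G$, where $G$ is the intermediate field
$\{g\in F: gW\subseteq W\}$ and the dimensions are over $F_0$.
\end{proposition}

The spans of $GA$ and $GB$ have the same product span $W$. Applying Proposition~\ref{p:kneser} to them, we see that
$\dim A\ge m'$ and $\dim B\ge m$ imply, when $[F:F_0]=j$,
\begin{equation}\label{eq:kappa}
\dim W\ \ge\ \kappa(m,m'):=\min_{h\mid j}\ h\big(\lceil m/h\rceil+\lceil m'/h\rceil-1\big).
\end{equation}

\subsection{The choice of degrees}

Fix integers $1\le m,m'\le j$ and $m\le c\le\kappa(m,m')$; note that $\kappa(m,m')\le j$.
Let $e=\lfloor p/\ell\rfloor$. For integers $a,b\in[1,e]$ define two vectors indexed by $i=0,\dots,j-1$:
\[
(a_i)=(\underbrace{e,\dots,e}_{m-1},a,1,\dots,1),\qquad
(b_i)=(\underbrace{e,\dots,e}_{c-1},b,1,\dots,1).
\]

\begin{proposition}\label{p:core}
For all sufficiently large $p$ and all such $a,b$, if a nonempty set $H$ of incidences between $P$ and $L$ satisfies
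\begin{equation}\label{eq:rich}
\frac{|H|}{|P|}\ge\ell^2ap^{m-1},\qquad
\frac{|H|}{|L|}\ge\ell^2\max\Big\{p^{m'-1},\ \frac{b\,p^{c-m}}a\Big\},
\end{equation}
then $|L|\ge2^{-c}\prod_ia_ib_i$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:incidence} from Proposition~\ref{p:core}]
The hypotheses force $\alpha,\beta\le n$. Let $\gamma=\Phi(\alpha,\beta)$, and let $m,m',c$ be the numbers
$\alpha/\log p$, $\beta/\log p$, $\gamma/\log p$ rounded up. Then $\gamma=\min\{\alpha+\beta,\kappa(m,m')\log p\}$
and $\gamma\ge\alpha$, so $m\le c\le\kappa(m,m')$. Put $a=\lceil e2^\alpha/p^m\rceil$ and
$b=\lceil e2^\gamma/p^c\rceil$. Then
\[
\frac{2^\alpha}{2\ell}\le ap^{m-1}\le2\cdot2^\alpha,\qquad
\frac{2^\gamma}{2\ell}\le bp^{c-1}\le2\cdot2^\gamma .
\]
Hence $bp^{c-m}/a\le4\ell\,2^{\gamma-\alpha}\le4\ell\,2^\beta$. Also $p^{m'-1}<2^\beta$, so \eqref{eq:rich} holds.
We obtain $|L|\ge2^{-c}(2\ell)^{-m-c}2^{\alpha+\gamma}$.
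\end{proof}

The rest of the section proves Proposition~\ref{p:core}. Assume that it fails for infinitely many primes $p$, and
fix one counterexample for each of them. The symbols $O$ and $o$ refer to this sequence. Note that $a_i,b_i=o(p)$.

\subsection{An interpolating polynomial of bounded multiplicity}

For an incidence $v=su+t$ write $u_i=u^{p^i}$ for $0\le i<j$, and define $v_i,s_i,t_i$ in the same way.
Until the end of the section, $u,v,s,t$ denote these $j$-tuples, and tuples are multiplied coordinatewise.
Let $U,V,S$ be $j$-tuples of variables. The \emph{lift} of a line is the affine subspace $\{S=s,\ V=sU+t\}$.
A polynomial is \emph{short} if it involves only $U_i,V_i$ with $i<c$ and $S_i$ with $i<m$.

\begin{lemma}\label{l:interpolation}
There are a set $H'\subseteq H$ with $|H'|=\Omega(|H|/\ell)$ and a short polynomial $Q^*$, of degree $O(b_i)$ in
$U_i,V_i$ and $O(a_i)$ in $S_i$, with the following property. On the lift of each line of $H'$, the polynomial
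$Q^*$ vanishes identically, but some partial derivative of $Q^*$ of order less than $4j$ does not.
\end{lemma}

\begin{proof}
The polynomials of degree less than $b_i$ in each of $U_i,V_i$ and less than $a_i$ in $S_i$ are short, and they form
a space of dimension $\prod a_ib_i^2$. Vanishing on one lift imposes at most $\prod(2b_i-1)\le2^c\prod b_i$ linear
conditions. Since $|L|<2^{-c}\prod a_ib_i$, some nonzero $Q_0$ in this space vanishes on all the lifts.

We work in the ring of short polynomials, where the ideal $\mathfrak p$ of a lift is a prime of height $c+m\le2j$.
Give $U_i,V_i$ the weight $1/b_i$ and $S_i$ the weight $1/a_i$. Then $Q_0$ has weighted degree at most $3j$, and
every non-constant polynomial has weighted degree at least $1/p$.

Suppose that $Q\ne0$ lies in $\mathfrak p^{4j}$ for every $\mathfrak p$ in a nonempty family of these ideals.
Scale the weights to integers and homogenize with one new variable of weight $1$. The homogenized primes keep their
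height and do not contain the new variable. So, if $J$ is their intersection, the homogenized $Q$ lies in
$J^{(4j)}$, and hence in $J^2$ by Proposition~\ref{p:hh}. Therefore $J$ has a nonzero homogeneous element of at most
half the degree of $Q$. Dehomogenizing, we get a nonzero polynomial of at most half the weighted degree of $Q$ that
vanishes on the same family.

Start with $H_0=H$ and $Q_0$. Let $H_{k+1}$ consist of the incidences in $H_k$ whose line satisfies
$Q_k\in\mathfrak p^{4j}$. If it is nonempty, obtain $Q_{k+1}$ by the previous paragraph. The process ends with an
empty set after $O(\ell)$ steps. Take for $H'$ the largest of the sets $H_k\setminus H_{k+1}$, and let $Q^*=Q_k$.
For $p>4j$, the condition $Q^*\notin\mathfrak p^{4j}$ gives the required derivative.
\end{proof}

\subsection{A generic incidence}

Let $\mathcal H$ be the disjoint union of the sets $H'$ over our sequence of primes. Call a subset of $\mathcal H$
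\emph{negligible} if it contains $o(|H'|)$ elements of $H'$ as $p\to\infty$. By \eqref{eq:rich}, a set is negligible
if it has
\begin{itemize}
\item[(N1)] $O(ap^{m-1})$ incidences at each point, or
\item[(N2)] $O(p^{m'-1}+bp^{c-m}/a)$ incidences on each line.
\end{itemize}
Fix an ultrafilter on $\mathcal H$ that contains no negligible set. The words \emph{almost all} refer to it.
A function on $\mathcal H$ with finitely many values is constant on almost all incidences.

Let $F$ be the ultraproduct of the fields $\F_q$ over $\mathcal H$. An element of $F$ assigns to each incidence an
element of its field, and two assignments are identified if they agree on almost all incidences.
This is a field of characteristic zero, and $u_i,v_i,s_i,t_i\in F$. The Frobenius maps give an automorphism $\sigma$
of $F$ of order $j$. Its fixed field $F_0$ is the ultraproduct of the prime fields. Let $F_P$ and $F_L$ be the
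subfields of assignments that depend, for each $p$, only on the point and only on the line respectively.
Both are stable under $\sigma$.

In the same way we form three integral domains from families of polynomials over $\F_q$. In each case the constant
in $O(\cdot)$ may depend on the family, but not on the incidence or on $p$.
\begin{itemize}
\item $\R$: polynomials in $U,V,S$ that depend only on $p$, of degree $O(b_i)$ in $U_i,V_i$ and $O(a_i)$ in $S_i$.
\item $\R_L$: polynomials in $U$ that depend only on the line, of degree $O(b_i)$ in $U_i$.
\item $\R_P$: polynomials in $S_0,\dots,S_{m-1}$ that depend only on the point, of degree $O(a_i)$ in $S_i$.
\end{itemize}
All these degrees are less than $p$ for large $p$. A rational function over $\F_q$ with such degrees and zero partial
derivatives is constant. Hence the elements of $\Frac\R_L$ killed by all $\partial/\partial U_i$ form $F_L$, and the
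elements of $\Frac\R_P$ killed by all $\partial/\partial S_i$ form $F_P$.

We will twice use the following observation.

\begin{lemma}\label{l:echelon}
If a subspace of $K^k$ is stable under the coordinatewise action of a derivation of the field $K$, then this
derivation kills all entries of the reduced row echelon basis of the subspace.
\end{lemma}

\begin{proof}
The derivative of a basis row lies in the subspace and has zeros in all pivot columns.
\end{proof}

\paragraph{Derivations that move the line.}
Define $\rho:\R\to\R_L$ by $\rho Q=Q(U,sU+t,s)$. Let
\[
\I=\ker\rho,\qquad K=\Frac(\rho\R),\qquad K_L=K\cap F_L .
\]
Then $Q^*\in\I$ and $s_i,t_i\in K_L$. The operators
\[
D_i=\frac\partial{\partial U_i}+S_i\frac\partial{\partial V_i},\qquad
D_i'=\frac\partial{\partial S_i}+U_i\frac\partial{\partial V_i},\qquad
D_i''=\frac\partial{\partial V_i}
\]
preserve $\R$. They commute, being the partial derivatives in the coordinates $(U,S,V-SU)$.
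We have $\rho D_iQ=\partial(\rho Q)/\partial U_i$. So $D_i\I\subseteq\I$, the derivations $\partial/\partial U_i$
act on $K$, and their field of constants is $K_L$. Put
\[
\nabla Q=\big((\rho D_i'Q)_i,\ (\rho D_i''Q)_i\big)\in K^{2j}.
\]
The $K$-span of $\{\nabla Q:Q\in\I\}$ is stable under each $\partial/\partial U_i$. By Lemma~\ref{l:echelon}, its
reduced echelon basis is a matrix $E$ over $K_L$. Let $M\subseteq K_L^{2j}$ and $M_F\subseteq F^{2j}$ be the kernels
of $E$ over $K_L$ and over $F$. We write their elements as $\theta=(\theta',\theta'')$.

For $\theta\in M$ the rule
\[
\hat\theta(\rho Q)=\theta\cdot\nabla Q
\]
is well defined and extends to a derivation of $K$, with $\hat\theta s=\theta'$ and $\hat\theta t=\theta''$.
It commutes with each $\partial/\partial U_i$, so it preserves $K_L$.
\emph{These derivations are closed under commutators.} Indeed, the second derivatives cancel and give
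$[\hat\theta_1,\hat\theta_2](\rho Q)=(\hat\theta_1\theta_2-\hat\theta_2\theta_1)\cdot\nabla Q$, and taking $Q\in\I$
shows that the vector in parentheses lies in $M$. For $\theta\in M_F$ we define a derivation $\hat\theta:K_L\to F$ by
linearity.

\paragraph{Derivations that rotate the line around the point.}
Let $f\in\R_P$ be nonzero. The substitution $S_i=T^{p^i}$ turns it into a nonzero polynomial in $T$ of degree
$O(ap^{m-1})$. Lines through one point have distinct slopes, so $f(s)\ne0$ by (N1). We may therefore identify $\R_P$
with a subring of $F$ by $f\mapsto f(s)$. Let
\[
K_P=(\Frac\R_P)(s_m,\dots,s_{j-1})\subseteq F .
\]
Let $\D$ be the set of derivations $\delta:K_P\to F$ that agree on $\R_P$ with
$\sum_{i<m}(\delta s_i)\,\partial/\partial S_i$. They kill $F_P$, and for $f\in\R_P[S_m,\dots,S_{j-1}]$ they satisfy
\begin{equation}\label{eq:chain}
\delta\big(f(s)\big)=\sum_{i<j}\frac{\partial f}{\partial S_i}(s)\,\delta s_i .
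\end{equation}

\begin{lemma}\label{l:rotations}
The vector $(\delta s_i)_{i<m}$ takes all values in $F^m$ as $\delta$ runs over $\D$.
An element of $K_P$ killed by all $\delta\in\D$ lies in $F_P$.
\end{lemma}

\begin{proof}
In characteristic zero a derivation extends to any field extension, which proves the first claim.
Let $g$ be killed by $\D$. Since $\D$ contains all derivations of $K_P$ over $\Frac\R_P$, the element $g$ is
algebraic over $\Frac\R_P$. Apply an extension of $\partial/\partial S_i$ to its monic minimal equation.
By minimality, $\partial/\partial S_i$ kills all the coefficients. So they lie in $F_P$. Thus, on almost all
incidences, $g$ is one of boundedly many roots of a polynomial determined by the point. Order these roots for each
point. The position of $g$ among them is constant on almost all incidences, so $g\in F_P$.
\end{proof}

\subsection{Every rotation is a motion of the line}

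We now compare the two kinds of derivations by means of high-order derivatives along the line.
For a constant $C$, a multi-index $\nu$ is \emph{$C$-small} if $\nu_i\le Ca_i$ for all $i$.
A family $f$ of polynomials in $U$, indexed by incidences, is \emph{flat} if for every $C$, on almost all
incidences, $(\partial^\nu f)(u)=0$ for all $C$-small $\nu$. By the Leibniz rule, the flat families form an ideal.

\begin{lemma}\label{l:flat}
A nonzero element of $\R_L$ is not flat.
\end{lemma}

\begin{proof}
Suppose that $f\in\R_L$ is nonzero and flat. We have $b_i=a_i$ for $i<m-1$ and for $i\ge c$. Regard $f$ as a
polynomial in the variables $U_i$ with these indices, and let $U^\nu$ be its lexicographically largest monomial.
Then $\nu$ is $O(1)$-small, so $g=\partial^\nu f$ is flat. It involves only $U_{m-1},\dots,U_{c-1}$, and it is nonzero
because all $\nu_i<p$. Hence
\[
G(T)=g\big(T,T^p,\dots,T^{p^{c-m}}\big)
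\]
is a nonzero polynomial of degree $O(bp^{c-m})$ that depends only on the line. In characteristic $p$, the derivative
$d/dT$ acts on it as $\partial/\partial U_{m-1}$. Since $g$ is flat and $a<p$, on almost all incidences $u_{m-1}$ is
a root of $G$ of multiplicity at least $a$. A line has only $O(bp^{c-m}/a)$ such points, contrary to (N2).
\end{proof}

For $Q\in\R$ put $Q^{[\nu]}(S)=(D^\nu Q)(u,v,S)$. This polynomial is determined by the point and by $\nu$, and
\begin{equation}\label{eq:jet}
Q^{[\nu]}(s)=(\partial^\nu\rho Q)(u).
\end{equation}
The operator $D_i$ raises the degree in $S_i$ by at most one and raises no other degree. So for $C$-small $\nu$ the
degree of $Q^{[\nu]}$ in $S_i$ is $O(a_i)$. If in addition $\nu$ depends only on the point, then
$Q^{[\nu]}\in\R_P[S_m,\dots,S_{j-1}]$. The number of $C$-small indices may be unbounded, but the next lemma reduces
them to boundedly many.

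\begin{lemma}\label{l:bounded}
For $Q\in\R$ and a constant $C$, there are a nonzero $g\in\R_P$ and a bounded number of $C$-small indices
$\nu^1,\dots,\nu^k$, depending only on the point, such that for every point and every $C$-small $\nu$ the polynomial
$gQ^{[\nu]}$ lies in the ideal generated by $Q^{[\nu^1]},\dots,Q^{[\nu^k]}$.
\end{lemma}

\begin{proof}
Since $a_i=1$ for $i\ge m$, we may regard the $Q^{[\nu]}$ as vectors of bounded length over
$\F_q[S_0,\dots,S_{m-1}]$. For each point, choose a maximal linearly independent subfamily and a nonzero maximal
minor $g$ of it (take $g=1$ if the subfamily is empty). The degree of $g$ in $S_i$ is $O(a_i)$, and the claim is
Cramer's rule. Pad the lists of indices to a common length.
\end{proof}

\begin{lemma}\label{l:transfer}
We have $K_L\subseteq K_P$. For every $\delta\in\D$, the vector $\theta=(\delta s,-u\,\delta s)$ lies in $M_F$, and
$\delta$ agrees with $\hat\theta$ on $K_L$.
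\end{lemma}

\begin{proof}
Since $\partial/\partial S_i=D_i'-U_iD_i''$, for all $Q\in\R$ and all $\nu$ we have, on each incidence,
\begin{equation}\label{eq:swap}
\sum_i\frac{\partial Q^{[\nu]}}{\partial S_i}(s)\,\delta s_i=\big(\partial^\nu(\theta\cdot\nabla Q)\big)(u).
\end{equation}

Let $Q\in\I$, fix $C$, and apply Lemma~\ref{l:bounded}. By \eqref{eq:jet}, on almost all incidences all the values
$Q^{[\nu]}(s)$ are zero. By \eqref{eq:chain}, the left side of \eqref{eq:swap} vanishes for $\nu=\nu^1,\dots,\nu^k$.
Differentiate the expression of $gQ^{[\nu]}$ through these generators at $s$, in the direction $\delta s$.
As $g(s)\ne0$, the left side of \eqref{eq:swap} vanishes, on almost all incidences, for all $C$-small $\nu$ at once.
Thus $\theta\cdot\nabla Q$ is flat.

Let $N$ be a matrix whose rows have the form $\nabla Q$ with $Q\in\I$ and are a basis of the row space of $E$.
Then $N=N_0E$, where $N_0$ consists of the pivot columns of $N$, and $\det N_0$ is a nonzero element of $\R_L$.
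The entries of
\[
(\det N_0)\,E\theta=\operatorname{adj}(N_0)\,N\theta
\]
are flat, and the entries of $E\theta$ are scalars from $F$. Lemma~\ref{l:flat} gives $E\theta=0$, so $\theta\in M_F$.

Now let $f\in K_L$, and write $\rho Q_1=f\cdot\rho Q_2$ with $\rho Q_2\ne0$. By Lemma~\ref{l:flat} and
\eqref{eq:jet}, there is a $C$ such that on almost all incidences $Q_2^{[\nu]}(s)\ne0$ for some $C$-small $\nu$.
By Lemma~\ref{l:bounded}, we can take $\nu$ to be a fixed one of $\nu^1,\dots,\nu^k$, so that it depends only on the
point. Since $f$ is constant in $U$,
\begin{equation}\label{eq:ratio}
Q_1^{[\nu]}(s)=f\cdot Q_2^{[\nu]}(s),
\end{equation}
and hence $f\in K_P$. For $\eta\in M$ we have $\hat\eta(f)\,\rho Q_2=\eta\cdot\nabla Q_1-f\,\eta\cdot\nabla Q_2$, where
$\hat\eta(f)$ is also constant in $U$. Applying $\partial^\nu$ and evaluating at $u$ gives
\[
\hat\eta(f)\,Q_2^{[\nu]}(s)=\big(\partial^\nu(\eta\cdot\nabla Q_1)\big)(u)
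-f\,\big(\partial^\nu(\eta\cdot\nabla Q_2)\big)(u).
\]
This identity is linear in $\eta$, so it holds for $\eta=\theta$. By \eqref{eq:chain} and \eqref{eq:swap}, applying
$\delta$ to \eqref{eq:ratio} gives the same identity with $\delta f$ in place of $\hat\theta(f)$.
Thus $\delta f=\hat\theta(f)$.
\end{proof}

\subsection{Commutators and subfields}

The space $M_F$ was defined through degree bounds that are not symmetric under conjugation, so
Proposition~\ref{p:kneser} does not apply to it directly. We compare it with two spaces that do have this symmetry:
\[
\Xi=\{\delta u:\delta\in\Der(F/F_L)\},\qquad Z=\{\delta s:\delta\in\Der(F/F_P)\}.
\]
Here $\Der(F/F')$ is the space of all derivations of $F$ that kill $F'$. Let $\Xi Z\subseteq F^j$ be the span of the
coordinatewise products $\xi\zeta$ with $\xi\in\Xi$ and $\zeta\in Z$.

\begin{lemma}\label{l:product}
The projection of $\Xi Z$ to the first $c$ coordinates is all of $F^c$.
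\end{lemma}

\begin{proof}
The elements $s_0,\dots,s_{m-1}$ are algebraically independent over $F_P$, because $\R_P$ embeds in $F$.
The same argument, with (N2) in place of (N1), shows that $u_0,\dots,u_{m'-1}$ are algebraically independent over
$F_L$. Hence $\dim Z\ge m$ and $\dim\Xi\ge m'$.

Replacing $\delta$ by $\sigma\delta\sigma^{-1}$ shows that both spaces are stable under the semilinear map
$(\xi_i)\mapsto(\sigma\xi_{i-1})$, with indices modulo $j$. The fixed vectors of this map are
$\iota(w)=(w,\sigma w,\dots,\sigma^{j-1}w)$ for $w\in F$. By Galois descent, $\Xi$ and $Z$ are spanned by $\iota(A)$
and $\iota(B)$, where $A,B\subseteq F$ are $F_0$-subspaces of dimensions at least $m'$ and $m$.
By \eqref{eq:kappa}, the set $A\cdot B$ contains $F_0$-independent elements $w_1,\dots,w_c$, and
$\iota(w_k)\in\Xi Z$. On almost all incidences the $w_k$ are independent over $\F_p$, so the Moore determinant
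$\det(w_k^{p^i})_{0\le i<c,\ 1\le k\le c}$ is nonzero.
\end{proof}

\begin{lemma}\label{l:bracket}
The image of $M_F$ under the map $\theta\mapsto\theta''+u\theta'$ contains $\Xi Z$.
\end{lemma}

\begin{proof}
Let $K_1=K_L(u_0,\dots,u_{j-1})$. This field contains all $v_i$, and $K_1\subseteq K_P$ by Lemma~\ref{l:transfer}.
Fix a transcendence basis of $K_1$ over $K_L$. Extend each $\hat\theta$ with $\theta\in M$ from $K_L$ to $K_1$ so
that it kills this basis. Let $\G$ be the $K_1$-span of these extensions and of the partial derivatives with respect
to the basis. The commutator of two of these generators restricts on $K_L$ to some $\hat\theta$ with $\theta\in M$,
so it lies in $\G$. Hence $\G$ is closed under commutators. Its $F$-span $\G_F$ consists of all derivations
$K_1\to F$ that restrict on $K_L$ to some $\hat\theta$ with $\theta\in M_F$.

Consider the linear map $X\mapsto(Xu,Xv)$ on $\G$. Let $\Pi\subseteq K_1^{2j}$ be its image and $\G_0$ its kernel.
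On $\G_F$, the image of the same map is the $F$-span $\Pi_F$ of $\Pi$, and the kernel is the $F$-span of $\G_0$.
For $X_0\in\G_0$ and $X\in\G$,
\[
X_0(Xu,Xv)=\big([X_0,X]u,\ [X_0,X]v\big)\in\Pi .
\]
By Lemma~\ref{l:echelon}, $\G_0$ kills the entries of the reduced echelon basis of $\Pi$.
By Lemma~\ref{l:transfer}, every $\delta\in\D$ restricts to an element of $\G_F$. This element kills $u$ and $v$, so
it lies in the $F$-span of $\G_0$ and kills these entries too. By Lemma~\ref{l:rotations}, the entries lie in $F_P$.
Consequently, $\Pi_F$ is stable under \emph{every} derivation in $\Der(F/F_P)$.

Let $\xi\in\Xi$, and let $\zeta=\delta s$ with $\delta\in\Der(F/F_P)$. The derivation that defines $\xi$ kills $K_L$,
so it restricts to an element of $\G_F$, and $(\xi,s\xi)\in\Pi_F$. Applying $\delta$, we get
\[
(\delta\xi,\ s\,\delta\xi+\xi\zeta)=(Xu,Xv)\quad\text{for some }X\in\G_F .
\]
Let $X$ restrict to $\hat\theta$ on $K_L$. Since $v=su+t$, we have $\xi\zeta=Xv-s\,Xu=\theta''+u\theta'$.
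\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{p:core}]
The linear map
\[
M_F\to F^m\times F^c,\qquad\theta\mapsto\big((\theta_i')_{i<m},\ (\theta_i''+u_i\theta_i')_{i<c}\big)
\]
is surjective. Indeed, its second component is surjective by Lemmas~\ref{l:product} and~\ref{l:bracket}.
The vectors supplied by Lemma~\ref{l:transfer} have second component zero and, by Lemma~\ref{l:rotations}, an
arbitrary first component.

Write this map as a matrix in a basis of $M$, and replace each $u_i$ in the formula by the variable $U_i$.
We obtain a matrix over $K_L[U]\subseteq K$ whose specialization at $U=u$ has rank $m+c$. So it has rank $m+c$ itself.
If $Q\in\I$ is short, then for every $\theta\in M$
\[
0=\theta\cdot\nabla Q=\sum_{i<m}\theta_i'\,\rho\frac{\partial Q}{\partial S_i}
+\sum_{i<c}(\theta_i''+U_i\theta_i')\,\rho\frac{\partial Q}{\partial V_i}.
\]
Therefore all $\partial Q/\partial S_i$ and $\partial Q/\partial V_i$ lie in $\I$. So does
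$\partial Q/\partial U_i=D_iQ-S_i\,\partial Q/\partial V_i$.

Thus the short elements of $\I$ are closed under differentiation. In particular, on almost all incidences, the
finitely many derivatives of $Q^*$ of order less than $4j$ all vanish on the lift of the line.
This contradicts Lemma~\ref{l:interpolation}.
\end{proof}

\section{Typical incidences in a projective plane}\label{sec:typical}

The passage between subgraphs and complexities follows the standard pattern of \cite{cmrsv,rom}.
We may assume that $p$ is large, since bounded $p$ is absorbed by the error terms.

\begin{proposition}\label{p:upper}
There is a $\Delta=O(\log n)$ such that for every incidence $(x,y)$ and every string $z$
\[
I(x:y|z)\ \ge\ \Phi\big(C(y|x,z)-\Delta,\ C(x|y,z)-\Delta\big)-\Delta .
\]
\end{proposition}

\begin{proof}
Let $(\alpha,\beta,\gamma)$ be the triple defined by $z$. Let $P$ be the set of points $x'$ with
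$C(x'|z)\le C(x|z)$, let $L$ be the set of lines $y'$ with $C(y'|z)\le C(y|z)$, and let $H$ be the set of all
incidences between them. Counting programs gives $\log|P|\lep\beta+\gamma$ and $\log|L|\lep\alpha+\gamma$.
The set $H$ contains $(x,y)$ and can be enumerated from $z$ and $O(\log n)$ further bits, so
$\log|H|\gep\alpha+\beta+\gamma$.

Hence the density hypotheses of Theorem~\ref{th:incidence} hold with $\alpha-\Delta$ and $\beta-\Delta$, for a
suitable $\Delta=O(\log n)$. If both numbers are positive, we get
$\alpha+\gamma\gep\log|L|\gep\alpha+\Phi(\alpha-\Delta,\beta-\Delta)$.
Otherwise this value of $\Phi$ is zero, and we use $\gamma\gep0$. It remains to increase $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Every triple of the profile satisfies $\alpha,\beta\lep n$ and $\gamma+\max\{\alpha,\beta\}\lep2n$.
Together with Proposition~\ref{p:upper}, this puts it within $O(\log n)$ of $\mathcal P$.

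Conversely, let $(\alpha,\beta,\gamma)\in\mathcal P$, and take $H$ from Proposition~\ref{p:examples}.
The maps $(u,v)\mapsto(u+g_1,\,v+g_2u+g_3)$ act transitively on the $q^3$ incidences. By the union bound,
$O(nq^3/|H|)$ random images of $H$ cover all incidences with positive probability. Such a set $H$ and such a cover can
be found by exhaustive search from the five bounds of Proposition~\ref{p:examples}, rounded to powers of two.

Let $z$ consist of these bounds and the index of an image that contains $(x,y)$. Then
\[
C(x|z)\lep\beta+\gamma,\quad C(y|z)\lep\alpha+\gamma,\quad C(y|x,z)\lep\alpha,\quad C(x|y,z)\lep\beta .
\]
By typicality, $C(x,y|z)\gep3n-C(z)\gep\alpha+\beta+\gamma$. The chain rule now forces all five inequalities to be
equalities up to $O(\log n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:halving}]
Let $(\alpha,\beta,\gamma)\in\mathcal P$ satisfy $\alpha+\gamma\le n+T$ and $\beta+\gamma\le n+T$ with $T\ge0$, and
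let $\mu=\min\{\alpha,\beta\}$. Then $\alpha+\beta+\gamma\le n+T+\mu$ and $\mu+\Phi(\mu,\mu)\le n+T$.
If $\Phi(\mu,\mu)=2\mu$, then $\mu\le(n+T)/3$. Otherwise the minimum in \eqref{eq:phi} is attained at a divisor $r$.
With $k=\lceil r\mu/n\rceil$ we get
\[
\mu\le\frac nr\min\{k,\ r+1-2k\}+T\le\frac nr\Big\lfloor\frac{r+1}3\Big\rfloor+T .
\]
The ratio $\lfloor(r+1)/3\rfloor/r$ equals $\frac13+\frac1{3r}$ if $r\equiv2\pmod3$, and it is at most $\frac13$
otherwise. Every $r\equiv2\pmod3$ has a prime divisor in the same residue class. So in all cases
$\mu\le\mu_0+T$, where $\mu_0=(\frac13+\frac1{3d})n$. Theorem~\ref{th:main} with $T=\epsilon n+O(\log n)$ gives the
upper bound.

The bound is attained because $(\mu_0,\mu_0,n-\mu_0)\in\mathcal P$. To see this, use the term $r=d$ in
\eqref{eq:phi} if $d$ exists, and the term $\alpha+\beta$ if it does not.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lambda}]
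The set $\mathcal P/n$ is closed and depends only on $j$. So it is enough to decide when
$\Phi(\lambda n,\lambda n)\le\lambda n$. This happens exactly when $2\lceil r\lambda\rceil-1\le r\lambda$ for some
$r\mid j$, and the last inequality means that $r\lambda=1$.
\end{proof}

\section{Secret key agreement}\label{sec:ska}

We use the model of \cite{rz,rom}. Alice gets the point $x$ and Bob gets the line $y$ of a typical incidence.
They follow a public computable protocol, which may take the field and $O(\log n)$ bits of parameters as common input.
They may also have private strings $r_A,r_B$ of length polynomial in $n$, which are random in the sense that
$C(r_A,r_B|x,y)\gep|r_A|+|r_B|$. The transcript is denoted by $\tau$. A common output $w$ is a \emph{secret key} if
$C(w|\tau)\gep|w|$. Let $\mu_A,\mu_B\in[0,n]$ be integers.

\subsection{A negative result}

\begin{theorem}\label{th:ska-negative}
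If Alice sends at most $\mu_A$ bits and Bob sends at most $\mu_B$ bits, then every secret key satisfies
\[
|w|\le n-\Phi(n-\mu_A-\Delta,\ n-\mu_B-\Delta)+\Delta,\qquad\text{where }\Delta=O(\log n).
\]
\end{theorem}

\begin{proof}
Let $X=\langle x,r_A\rangle$, $Y=\langle y,r_B\rangle$, and $z=\langle\tau,w\rangle$. The randomness of $r_A,r_B$
gives $I(X:Y)\eqp n$ and $C(y|X)\eqp C(x|Y)\eqp n$. Conditioning on the transcript of a deterministic computable
protocol does not increase the mutual information of its inputs, up to a logarithmic term \cite{rz}.
So $I(X:Y|\tau)\lep n$. The key is computable from $\tau$ and either input, and therefore
\[
I(x:y|z)\lep I(X:Y|z)\eqp I(X:Y|\tau)-C(w|\tau)\lep n-|w| .
\]
The string $z$ is computable from $X$ and Bob's messages. Hence $C(y|x,z)\gep C(y|X,z)\gep n-\mu_B$, and similarly
$C(x|y,z)\gep n-\mu_A$. Now apply Proposition~\ref{p:upper} and the symmetry and monotonicity of $\Phi$.
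\end{proof}

\begin{corollary}
Let $j$ be odd and fix $0\le\epsilon<\frac1{2j}$. If each party sends at most $(\frac12+\epsilon)n$ bits, then
$|w|\le2\epsilon n+O(\log n)$.
\end{corollary}

\begin{proof}
Let $\alpha=(\frac12-\epsilon)n-O(\log n)$. For large $n$ and every $r\mid j$ we have
$\lceil r\alpha/n\rceil\ge(r+1)/2$. So all subfield terms in \eqref{eq:phi} are at least $n$, and
$\Phi(\alpha,\alpha)=2\alpha$.
\end{proof}

\subsection{A matching positive result}

\begin{theorem}\label{th:ska-positive}
There is a deterministic protocol in which Alice sends at most $\mu_A+O(1)$ bits, Bob sends at most $\mu_B+O(1)$ bits,
and they obtain a secret key of length at least $n-\Phi(n-\mu_A,n-\mu_B)-O(1)$.
\end{theorem}

\begin{proof}
Take the slabs $A,B,W$ of Lemma~\ref{l:slabs} for $\beta=n-\mu_A$ and $\alpha=n-\mu_B$.
A slab $W=W_0+\{0,\dots,R-1\}w_0$ defines a partition of $\F_q$ into at most $2q/|W|$ \emph{tiles}, each contained in
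a translate of $W$: cut every coset of $W_0+\F_pw_0$ into $\lceil p/R\rceil$ consecutive pieces, all but the last of
full size. Any translate of $W$ meets at most three tiles, and they are cyclically consecutive. So the tiles can be
colored with $O(1)$ colors in such a way that tiles meeting one translate get distinct colors.
Define tiles for $A$ and $B$ in the same way.

Let $x=(u,v)$ and $y=(s,t)$. Alice announces the $A$-tile of $u$, which determines a $\bar u$ with $u-\bar u\in A$.
Bob announces the $B$-tile of $s$, which determines an $\bar s$ with $s-\bar s\in B$. They compute, respectively,
\[
g_A=v-\bar su\qquad\text{and}\qquad g_B=t+(s-\bar s)\bar u .
\]
Then $g_A-g_B=(s-\bar s)(u-\bar u)\in W$. The key $w$ is the index of the $W$-tile of $g_A$, written with
$n-\log|W|+O(1)$ bits. Alice announces the color of this tile, which lets Bob identify it.

The transcript has at most $2n-\log|A|-\log|B|+O(1)$ bits. Given $\tau$ and $w$, the incidence is determined by the
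positions of $u$, $s$, and $g_A$ in their tiles. Hence
\[
3n\lep C(x,y)\lep|\tau|+C(w|\tau)+\log|A|+\log|B|+\log|W| ,
\]
and so $C(w|\tau)\gep n-\log|W|\eqp|w|$.
\end{proof}

\section{Conclusion}

For fields of bounded degree, the extension profile of a typical incidence is governed by two kinds of structure:
arithmetic progressions, and spaces of polynomials over a subfield. This settles, for these planes, the questions
of \cite{rom} about the best exponent and about vertex sets of other sizes.

Two natural strengthenings are not proved here. First, our argument needs $j$ to be fixed, and it gives no explicit
dependence of the constants on $j$. It says nothing about fields such as $\F_{2^n}$ with $n$ prime. The examples of
Section~\ref{sec:dense} exist over every finite field, and it is natural to ask whether they are always optimal.

Second, the same examples show that no plane over a finite field has a halving constant below $4/3$, whereas random
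graphs with the same parameters achieve $1$, see \cite{razenshteyn,rom}. We do not know an explicit graph with these
parameters and a constant below $4/3$.

\end{document}
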